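# Almost Envy-Freeness in Almost Every Large Market

Claude

*Autonomous unpublished manuscript*

## Abstract

An allocation of indivisible goods is *envy-free up to any good* (EFX) if no player would rather have a proper subset of another player's bundle. Whether a complete EFX allocation always exists for additive valuations is the main open problem about this property. We prove that one exists in almost every large market, whatever the valuations are. Fix a number $d$ of types of goods and a constant $R$. For any $n$ players with additive valuations, a complete EFX allocation exists for a $1-o(1)$ fraction of the supply vectors in $\{0,\dots,Rn\}^d$. The error term does not depend on the valuations, and the market may also contain $o(n)$ arbitrary goods. When values have bounded ratio, every supply vector without an EFX allocation lies within constant distance of one of constantly many hyperplanes. The proof combines competitive prices with an exchange argument, which shows that the bundles compatible with any price vector generate the full integer lattice. The conjecture itself remains open.

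## 1 Introduction

In an old story, a man leaves seventeen camels to three heirs, in shares that cannot be met in whole animals. A judge lends them an eighteenth camel, the division comes out even, and the judge takes back the one left over.

Trouble of this kind does not go away as the herd grows. An allocation is *envy-free* if nobody prefers another player's bundle to her own. Identical goods can be split without envy among $n$ players only when $n$ divides their number. So even in a very large market, envy-freeness can fail for nearly every supply.

One remedy is to ask for less. Envy-freeness up to one good (EF1) allows envy that disappears when *some* good is removed from the envied bundle, and it can always be achieved [7, 18]. Envy-freeness up to any good (EFX) requires the envy to disappear when *any* good is removed [8]. Plaut and Roughgarden [23] proved the first general results about EFX and asked whether it is attainable for three or more players with different valuations. For submodular valuations the answer is now known to be no [2, 19]. For additive valuations it is open from four players on, and we call the positive answer the *EFX conjecture*.

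EFX is easy to achieve if a few goods may be left over [10]. The difficulty lies in placing the last ones. This paper shows that in a large market they can almost always be placed.

### 1.1 Applications

Many allocation problems have many recipients and few kinds of goods. A food bank hands out a short list of staples, and a relief agency distributes standard supplies. Each recipient gets only a handful of items, so a single item matters. Preferences can be strongly correlated, and the stock depends on what happened to arrive. This suggests treating the valuations as worst case and the supplies as typical, which is what we do.

### 1.2 Prior work

Complete EFX allocations exist for two players and for identical valuations [23]. For additive valuations they also exist in the following cases:

- three players [9], or three distinct valuations [14];
- four players and at most nine goods [3];
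- two possible values per good [4];
- goods that each interest at most two players [1].

For arbitrary additive valuations, one can guarantee $1/\sqrt2$-EFX [15]. Exact EFX is possible if $n-1$ goods may stay unallocated [10], and this was improved to $n-2$ [6, 20]. For additive chores, EFX allocations need not exist [13].

Gorantla, Marwaha and Velusamy [12] studied goods that come in identical copies. They proved that EFX allocations exist for two types of goods and asked about three or more. They also found envy-free allocations when every supply exceeds a threshold depending on the players and their valuations, subject to a divisibility condition. We work with a bounded number of goods per player, where envy-freeness may be out of reach.

Another line of work draws the *values* at random [11, 21] or perturbs them [5]. Those results rely on the randomness to make players disagree about the goods. Our valuations are adversarial.

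Our closest methodological predecessor is Budish's approximate competitive equilibrium from equal incomes [7], together with the theory of indivisible goods in continuum economies [22]. Those methods clear a finite market only approximately. For EFX, exact clearing is the whole problem.

### 1.3 Our contributions

Table 1 summarizes the results.

| Valuations | Supplies | Guarantee |
|---|---|---|
| additive or cancelable | a $1-o(1)$ fraction | complete EFX (Thm. 5.1) |
| additive, bounded ratio | all but those near $O(1)$ hyperplanes | complete EFX (Thm. 5.2) |
| additive, bounded ratio | all | EFX with $O(1)$ goods left over (Cor. 5.2) |
| additive | all, for every $d$ | equivalent to the conjecture (Prop. 6.2) |

*Table 1. There are $n$ players and $O(n)$ goods of $d$ types. In the first three rows $d$ is fixed, and no constant depends on $n$.*

#### 1.3.1 EFX for almost all supplies

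Theorem 5.1 is our main result. For every profile of additive valuations, almost every supply vector admits a complete EFX allocation. The players may all be different, all the same, or anything in between. The market may also contain a small linear number of one-of-a-kind goods with arbitrary values. To our knowledge, no such result was known for three or more types of goods.

The theorem has no analog for envy-freeness. If all players share an additive valuation whose $d$ values are linearly independent over the rationals, then an envy-free allocation exists only when $n$ divides every supply.

#### 1.3.2 Bounded values

When values lie in a range $[1,Q]$, Theorem 5.2 confines the possible exceptions to a bounded number of slabs of bounded width. Small random perturbations of any supply vector therefore succeed with high probability. In the worst case, the number of goods that must be left over is independent of $n$.

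#### 1.3.3 Techniques

Competitive prices give a fractional EFX allocation (Section 3). Even in a very large market, rounding it could be blocked by a congruence, such as a parity constraint on the number of copies of some good. Section 4 contains the main new step: for additive valuations, no such congruence exists at any prices. This step fails for general monotone valuations. Section 5 carries out the rounding and accommodates unusual players and unusual goods.

#### 1.3.4 What we do not prove

We do not settle the EFX conjecture. Our constants grow with $d$, and we make no attempt to optimize them. Section 6 shows that the goods need not be exact copies, and that "almost all" cannot be replaced by "all" without proving the conjecture.

## 2 Model

Let $\mathbb N=\{0,1,2,\dots\}$. There are $n$ players and $d$ types of *standard* goods. The *supply vector* $s\in\mathbb N^d$ gives the number of copies of each type. There are also $u\ge0$ *extra* goods, each available in a single copy.

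A *bundle* consists of a vector in $\mathbb N^d$ and a set of extra goods. It is *standard* if it has no extra good. We write $|x|$ for the sum of the coordinates of $x$ and $e_g$ for one copy of type $g$. We write $y\le x$ if $y$ is a sub-bundle of $x$. For a positive integer $B$, let
$$X_B=\{x\in\mathbb N^d:|x|\le B\}.$$

Each player $i$ has a valuation $v_i$, defined on all bundles and independent of $s$. All valuations are monotone: $y\le x$ implies $v_i(y)\le v_i(x)$. A valuation is *additive* if the value of a bundle is the sum of the values of its goods. Our main theorem needs only the following weaker property, which is the condition of Berger et al. [6] restricted to standard bundles.

**Definition 2.1.** A valuation $v$ is *cancelable* if, for all standard bundles $x,y,z$,
$$v(x)\le v(y)\quad\Longrightarrow\quad v(x+z)\le v(y+z).$$

Additive, budget-additive and unit-demand valuations are cancelable.

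An *allocation* gives each player $i$ a bundle $A_i$. Unless we say otherwise, it uses all the goods.

**Definition 2.2.** An allocation is *EFX* if $v_i(A_i)\ge v_i(y)$ for all players $i,j$ and every proper sub-bundle $y$ of $A_j$.

By monotonicity this is the usual definition, in the strong form where the removed good may have value zero.

## 3 Competitive prices

In this section we solve a fractional version of the problem using only bundles of bounded size. Extra goods play no role here, and monotonicity is the only assumption.

A *population* is a list of valuations $w_1,\dots,w_T$ with positive weights $\alpha_1,\dots,\alpha_T$ that sum to 1. Given prices $p\in(0,\infty)^d$, call a standard bundle $x$ *affordable* if $p\cdot x<1$. Define
$$\theta_t(p)=\max\{w_t(x):p\cdot x<1\},\qquad D_t(p)=\{x\in\mathbb N^d:p\cdot x\le1,\ w_t(x)\ge\theta_t(p)\}.$$
We call $\theta_t$ the *threshold* and $D_t$ the *demand set* of $w_t$. The first inequality on prices is strict and the second is not. The aggregate demand is
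$$Y(p)=\sum_t\alpha_t\operatorname{conv}D_t(p).$$

**Definition 3.1.** A *$B$-equilibrium* for $\sigma\in\mathbb R^d_{\ge0}$ is a price vector $p$ with all $p_g\ge1/B$ and $\sigma\in Y(p)$.

At such prices every demanded bundle lies in $X_B$, and every affordable bundle has at most $B-1$ goods.

**Lemma 3.1.** For every population, every $B$ and every $\sigma\ge0$, there are $p\in[1/B,2]^d$ and $y\in Y(p)$ such that $y\le\sigma$, and $p_g=1/B$ whenever $y_g<\sigma_g$.

*Proof.* The sets $D_t(p)$ are nonempty, and we claim that they have closed graph. Suppose $p^k\to p$ and $x\in D_t(p^k)$ for all $k$. Then $p\cdot x\le1$. A bundle attaining $\theta_t(p)$ is affordable at $p^k$ for large $k$, so $w_t(x)\ge\theta_t(p)$. This proves the claim. Hence $Y$ has closed graph and nonempty, convex, compact values.

Apply Kakutani's theorem on $[1/B,2]^d\times\operatorname{conv}X_B$ to the correspondence
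$$(p,y)\ \longmapsto\ \Big(\operatorname*{arg\,max}_{q\in[1/B,2]^d}q\cdot(y-\sigma)\Big)\times Y(p).$$
Consider a fixed point. If $y_g>\sigma_g$, then $p_g=2$, so nobody demands $g$ and $y_g=0$, a contradiction. If $y_g<\sigma_g$, then $p_g=1/B$. ∎

It remains to dispose of any surplus of goods at the lowest price. With bounded values there is none.

**Lemma 3.2.** Suppose that every $w_t$ is additive and values every type of good in $[1,Q]$. If $B>Q|\sigma|+1$, then there is a $B$-equilibrium for $\sigma$.

*Proof.* Take $p$ and $y$ from Lemma 3.1. If $y\ne\sigma$, some good has price $1/B$, so $B-1$ copies of it are affordable. Every demanded bundle then has value at least $B-1$, and so has at least $(B-1)/Q$ goods. This gives $|\sigma|\ge|y|\ge(B-1)/Q>|\sigma|$, a contradiction. ∎

For arbitrary valuations we need a bound that holds for all populations at once. Let $O_B$ be the set of points of $(0,\infty)^d$ that have a neighborhood in which *every* population has a $B$-equilibrium for *every* point. These sets are open and increase with $B$.

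**Lemma 3.3.** If $\sigma\in(0,\infty)^d$ and $1,\sigma_1,\dots,\sigma_d$ are linearly independent over $\mathbb Q$, then $\sigma\in O_B$ for some $B$. In particular, $\bigcup_BO_B$ contains almost every point of $(0,\infty)^d$.

*Proof.* Suppose not. Then there are points $\sigma^B\to\sigma$ and, for each $B$, a population with no $B$-equilibrium for $\sigma^B$. Take $p^B$ and $y^B$ from Lemma 3.1. Write $y^B=\mathbb E[x]$, where we draw $t$ with probability $\alpha_t$ and then draw $x$ from a distribution on $D_t(p^B)$.

*First, almost the whole budget is spent.* Let $k_x=\lfloor B(1-p^B\cdot x)\rfloor$. Adding up to $k_x$ goods of price $1/B$ to $x$ keeps it in the demand set, by monotonicity. The surplus $\sigma^B-y^B$ consists only of such goods.

If $\mathbb E[k_x]\ge|\sigma^B|$, we can add the vector $k_x(\sigma^B-y^B)/\mathbb E[k_x]$ to each $x$ and stay in the convex hull of its demand set. This would give $\sigma^B\in Y(p^B)$. Therefore $\mathbb E[k_x]<|\sigma^B|$, and
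$$0\le1-p^B\cdot y^B<\frac{|\sigma^B|+1}{B}\longrightarrow0.\tag{1}$$

*Now pass to the limit.* Along a subsequence, $p^B\to p$. Let $L=\{g:p_g>0\}$, and let a subscript $L$ denote restriction to these coordinates. For large $B$ the prices in $L$ exceed $1/B$, so $y^B_L=\sigma^B_L$. The other prices tend to zero while $y^B$ stays bounded. So (1) gives $p_L\cdot\sigma_L=1$, and in particular $L\ne\emptyset$.

The prices in $L$ are bounded away from zero, so the vectors $x_L$ range over a fixed finite set. Along a further subsequence, their distributions converge to one with mean $\sigma_L$. Every point in its support satisfies $p_L\cdot x_L\le1$. The mean satisfies this with equality, so every point in the support does too.

Thus $\sigma_L$ lies in the affine hull of a set of integer points contained in a hyperplane of $\mathbb R^L$. That affine hull is a proper subspace defined over $\mathbb Q$. So $\sigma_L$ satisfies a nontrivial rational affine equation, a contradiction. ∎

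## 4 No divisibility obstruction

We now enlarge the demand sets to all bundles that are compatible with EFX at the given thresholds. Section 4.1 shows that these bundles generate the full integer lattice. Section 4.2 turns this into a rounding statement.

### 4.1 The lattice theorem

Fix valuations $w_1,\dots,w_T$, an integer $B$, and prices $p$ with all $p_g\ge1/B$. Write $\theta_t=\theta_t(p)$, and let $\mathbf 1_t$ be the $t$th unit vector of $\mathbb Z^T$.

**Definition 4.1.** A standard bundle $y$ is *envied* if $w_t(y)>\theta_t$ for some $t$. It is *safe* if none of its proper sub-bundles is envied. The vector $(\mathbf 1_t,y)\in\mathbb Z^{T+d}$ is *admissible* if $y\in X_B$, $y$ is safe, and $w_t(y)\ge\theta_t$.

We use two facts repeatedly.

- Every envied bundle costs at least 1.
- If $y\in D_t(p)$, then $(\mathbf 1_t,y)$ is admissible, because all proper sub-bundles of $y$ are affordable.

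Suppose $(n_1,\dots,n_T,s)$ is a sum of admissible vectors. The summands then describe an EFX allocation of the supply $s$ among $n_t$ players with valuation $w_t$, for $t=1,\dots,T$.

**Theorem 4.1.** If $w_1,\dots,w_T$ are cancelable, then the admissible vectors generate $\mathbb Z^{T+d}$ as a group.

The proof uses the minimal envied subsets of Chaudhury et al. [10]. It also passes discarded parts of bundles around a cycle, an idea related to the exchanges in [6, 9]. What is new is that prices turn such an exchange into a contradiction.

*Proof.* Let $\Lambda$ be the group generated by the admissible vectors. For each $t$, choose an affordable bundle $x_t$ with $w_t(x_t)=\theta_t$. Then $(\mathbf 1_t,x_t)$ is admissible, so it suffices to show that $(0,e_g)\in\Lambda$ for every $g$. We use induction on the price of $g$. Assume the claim for all strictly cheaper goods.

Each bundle $x_t+e_g$ lies in $X_B$. If one of them is not envied, then $(\mathbf 1_t,x_t+e_g)$ is admissible, and we are done. So assume that all of them are envied.

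For each $t$, choose a minimal envied sub-bundle $y_t\le x_t+e_g$. It is safe by minimality. Write
$$y_t=x_t+e_g-h_t,\qquad h_t\ge0.$$
Since $p\cdot y_t\ge1>p\cdot x_t$, we have $p\cdot h_t<p_g$. So every good in $h_t$ is strictly cheaper than $g$. It follows that $h_t\le x_t$ and, by induction, that $(0,h_t)\in\Lambda$.

If $w_t(y_t)\ge\theta_t$ for some $t$, then $(\mathbf 1_t,y_t)$ is admissible, and
$$(0,e_g)=(\mathbf 1_t,y_t)-(\mathbf 1_t,x_t)+(0,h_t)\in\Lambda.$$

It remains to rule out the case that $w_t(y_t)<\theta_t$ for every $t$. In this case
$$w_t(e_g)<w_t(h_t)\qquad\text{for every }t.\tag{2}$$
Indeed, if $w_t(h_t)\le w_t(e_g)$, then adding $x_t-h_t$ to both bundles would give $\theta_t\le w_t(y_t)$.

For each $t$, choose $\pi(t)$ with $w_{\pi(t)}(y_t)>\theta_{\pi(t)}$. The map $\pi$ has a cycle $Z$. For $t\in Z$, define
$$y'_t=x_t-h_t+h_{\pi(t)}.$$
This is $y_t$ with the copy of $g$ replaced by $h_{\pi(t)}$. By (2) and cancelability,
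$$w_{\pi(t)}(y'_t)\ge w_{\pi(t)}(y_t)>\theta_{\pi(t)}.$$
So every $y'_t$ is envied and costs at least 1. But $\pi$ permutes $Z$, so $\sum_{t\in Z}y'_t=\sum_{t\in Z}x_t$. The right side costs less than $|Z|$, a contradiction. ∎

**Cancelability is needed.** Let $d=2$, $B=4$ and $p=(0.5,0.3)$, and write bundles as $(a,b)$. Define
$$w_1(a,b)=\begin{cases}2&a\ge2\\1&a\le1,\ b\ge3\\0&\text{otherwise,}\end{cases}\qquad w_2(a,b)=\begin{cases}\min(b,2)&a\ge1\\0&a=0.\end{cases}$$
Both thresholds equal 1. The admissible bundles are $(0,3)$, $(0,4)$ and $(2,0)$ for $w_1$, and $(1,1)$ and $(1,2)$ for $w_2$. So any sum of admissible vectors uses a number of copies of the first good that is congruent to $n_2$ modulo 2, however large the market is.

### 4.2 Rounding inside a cone

The next lemma is a standard fact about finitely generated semigroups; see [16]. We include the proof. Let $T^*=T^*(d,B)$ be the number of weak orders on $X_B$.

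**Lemma 4.1.** For all $d$ and $B$ there is a positive integer $c$ with the following property. Let $T\le T^*$, and let $\mathcal A$ be a set of vectors $(\mathbf 1_t,x)$, with $x\in X_B$, that generates $\mathbb Z^{T+d}$. Then there is a set $F(\mathcal A)$ of at most $c$ nonzero integer vectors, with entries at most $c$ in absolute value, such that:

1. $\operatorname{cone}(\mathcal A)=\{z:f\cdot z\ge0\text{ for all }f\in F(\mathcal A)\}$.
2. Every integer vector $z$ with $f\cdot z\ge c$ for all $f\in F(\mathcal A)$ is a sum of members of $\mathcal A$, with repetition allowed.

*Proof.* There are finitely many sets $\mathcal A$, so it suffices to find $c$ for one of them. Its cone is a rational polyhedral cone, which gives $F(\mathcal A)$.

The set $\{\sum_a\lambda_aa:0\le\lambda_a\le1\}$ contains finitely many integer points. Each is an integer combination of $\mathcal A$. Choose a positive integer $K$ such that all coefficients in these combinations are at least $-K$. Let $b=K\sum_aa$, and take $c\ge f\cdot b$ for all $f\in F(\mathcal A)$.

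If $z$ satisfies the hypothesis of part 2, then $z-b=\sum_a\lambda_aa$ for some $\lambda\ge0$. Hence
$$z=\sum_a(\lfloor\lambda_a\rfloor+K)\,a+r,$$
where $r$ is one of the integer points above. Substituting the chosen combination for $r$ leaves every coefficient nonnegative. ∎

## 5 Existence of EFX allocations

Lemma 4.1 needs many players of each kind, but our players are arbitrary. In Section 5.1 we deal with this, and with the extra goods, by serving a few players separately. Sections 5.2 and 5.3 derive the main results.

### 5.1 From an equilibrium to an allocation

**Proposition 5.1.** For all $d$ and $B$ there is a constant $C$ with the following property. Fix $u$ extra goods and $n>C(u+1)$ players with cancelable valuations. Then there exist

- an integer $n'$ with $n-C(u+1)\le n'\le n$,
- a population whose valuations are taken from the players, and
- at most $C$ affine hyperplanes in $\mathbb R^d$,

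such that the following holds for every supply vector $s$. If the population has a $B$-equilibrium for $s/n'$, and $s$ is at Euclidean distance more than $C(u+1)$ from every hyperplane, then there is an EFX allocation. Each of its bundles has at most $B$ standard goods.

*Proof.* Take $c$ from Lemma 4.1.

**Step 1: the population and the hyperplanes.** Put two players in the same *class* if they induce the same weak order on $X_B$. Call a class, and its players, *common* if the class has more than $c+u$ members, and *rare* otherwise. There are at most $T^*(c+u)$ rare players. For $C\ge T^*c$ this is at most $C(u+1)$, so some class is common.

Let the common classes have sizes $n_1,\dots,n_T$, and let $n'=\sum_tn_t$. The population consists of one valuation $w_t$ from each common class, with weight $n_t/n'$.

For every set $\mathcal A$ as in Lemma 4.1 with this value of $T$, write each $f\in F(\mathcal A)$ as $(f',f'')\in\mathbb Z^T\times\mathbb Z^d$. Whenever $f''\ne0$, include the hyperplane
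$$H_f=\{\xi\in\mathbb R^d:f'\cdot(n_1,\dots,n_T)+f''\cdot\xi=0\}.$$
The number of these hyperplanes is bounded in terms of $d$ and $B$.

Now let $s$ satisfy the hypotheses. Let $p$ be the equilibrium, and let $\mathcal A$ be its set of admissible vectors. By Theorem 4.1, Lemma 4.1 applies to $\mathcal A$. Demanded bundles are admissible, so
$$z=(n_1,\dots,n_T,s)\in\operatorname{cone}(\mathcal A).$$

**Step 2: rare players and extra goods.** In this step we draw standard goods freely. Step 3 will show that the supply suffices.

Let $\mathcal F$ be the set of safe bundles in $X_B$. It contains every affordable bundle and is closed under taking sub-bundles. We give each player $i$ a *level* $\ell_i$.

- A common player's level is her value for her favorite affordable bundle. She receives nothing yet.
- A rare player receives her favorite bundle in $\mathcal F$, and her level is its value.

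Members of a common class rank $X_B$ as their representative does. Therefore:

$(*)$ No player values a proper sub-bundle of a member of $\mathcal F$ above her level.

Call a player *served* if she has received a bundle. Let $x_1$ be an affordable bundle attaining $\theta_1$. No player values $x_1$ above her level. While some extra good $g$ is unplaced, do the following.

1. If no player values $x_1+g$ above her level, give $x_1+g$ to an unserved player of class 1.
2. Otherwise, choose a minimal $y\le x_1+g$ such that $v_i(y)>\ell_i$ for some player $i$. Give $y$ to $i$, and raise $\ell_i$ to $v_i(y)$. Take back her previous bundle, if any. Its extra good, if any, becomes unplaced.

In case 2, the bundle $y$ contains $g$, since nobody values $x_1$ above her level. So every served common player holds exactly one extra good, and there are at most $u$ such players. In particular, the unserved player needed in case 1 exists.

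Case 2 strictly raises a level, and levels range over a finite set. Case 1 reduces the number of unplaced goods. So the procedure ends with every extra good placed.

Levels never fall, so $(*)$ still holds. Every served player values her bundle at least at her level. By $(*)$ and the rules above, nobody values a proper sub-bundle of a served player's bundle above her level.

**Step 3: the remaining market.** Obtain $z'$ from $z$ by subtracting the served common players from their class sizes and subtracting all standard goods held by served players from $s$. Each served player holds at most $B$ standard goods. Thus
$$\|z-z'\|_1\le u+B\big(T^*(c+u)+u\big)\le C_1(u+1),$$
where $C_1$ depends only on $d$ and $B$. We claim that $f\cdot z'\ge c$ for every $f\in F(\mathcal A)$.

Suppose $f''=0$. Every class appears in some admissible vector, so every entry of $f'$ is nonnegative. Some entry is at least 1. Each common class has more than $c$ unserved players, so $f\cdot z'\ge c$.

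Suppose $f''\ne0$. Since $z$ lies in the cone, $f\cdot z\ge0$, and therefore
$$f\cdot z=\|f''\|_2\operatorname{dist}(s,H_f)>C(u+1).$$
Hence $f\cdot z'\ge(C-cC_1)(u+1)$. This is at least $c$ if $C\ge c(C_1+1)$.

By Lemma 4.1, $z'$ is a sum of admissible vectors. In particular it is nonnegative, so Step 2 did not exceed the supply. Give the bundles in this sum to the unserved players of the corresponding classes.

**Step 4: verification.** The allocation uses exactly the supply $s$ and all the extra goods. Every player values her bundle at least at her level. By Step 2 and $(*)$, nobody values a proper sub-bundle of an allocated bundle above her level. So the allocation is EFX. ∎

When $u=0$, this allocation can be found with $|X_B|$ value queries per player. The thresholds are determined by one bundle per common class, so there are constantly many possibilities. For each, Step 3 is an integer program in fixed dimension [17]. Any solution found in this way passes the check in Step 4.

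### 5.2 Arbitrary valuations

We need one elementary estimate. Suppose that the coordinates of $s$ are independent and that none takes any single value with probability above $\rho$. Then for every hyperplane $H$,
$$\Pr[\operatorname{dist}(s,H)\le r]\le(2r\sqrt d+1)\rho.\tag{3}$$
To see this, choose a coordinate in which the unit normal of $H$ has absolute value at least $1/\sqrt d$, and condition on the others.

**Theorem 5.1.** For all positive integers $d$ and $R$ and every $\eta>0$, there are $\gamma>0$ and $n_0$ such that the following holds. Take any $n\ge n_0$ players, any $u\le\gamma n$ extra goods, and any additive, or more generally cancelable, valuations. Then a complete EFX allocation exists for at least a $1-\eta$ fraction of the supply vectors $s\in\{0,\dots,Rn\}^d$.

*Proof.* By Lemma 3.3, we can choose $B$ and a finite union of closed boxes $K\subseteq O_B\cap[0,R]^d$ with volume at least $(1-\eta/3)R^d$. For large $n$, at least a $1-\eta/2$ fraction of the supply vectors satisfy $s/n\in K$. Since $K$ is compact and $O_B$ is open, there is $\delta>0$ such that $\kappa K\subseteq O_B$ for all $\kappa\in[1,1+\delta]$. None of these choices depends on the valuations.

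Take $C$ from Proposition 5.1. If $\gamma$ is small and $n$ is large, then $n>C(u+1)$ and $n/n'\le1+\delta$. So whenever $s/n\in K$, we have $s/n'\in O_B$, and the required equilibrium exists.

By (3), the fraction of supply vectors within distance $C(u+1)$ of one of the hyperplanes is at most
$$\frac{C\big(2C(u+1)\sqrt d+1\big)}{Rn+1}.$$
This is at most $\eta/2$ if $\gamma$ is small and $n$ is large. Proposition 5.1 gives an EFX allocation for all the remaining supply vectors with $s/n\in K$. ∎

### 5.3 Bounded values

With bounded values, the equilibrium exists for every supply. Only the hyperplanes are left.

**Theorem 5.2.** For all positive integers $d$, $Q$ and $R$ there is a constant $C$ with the following property. Take any $n$ players and any $u$ extra goods. Suppose the valuations are additive and every player values every standard good in $[1,Q]$. Then there are at most $C$ hyperplanes such that a complete EFX allocation exists for every supply vector $s$ with $|s|\le Rn$ that is at distance more than $C(u+1)$ from all of them.

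*Proof.* Let $B=2QR+2$, and let $C_0$ be the constant from Proposition 5.1.

If $n>2C_0(u+1)$, then $n'\ge n/2$, so $|s/n'|\le2R$. Lemma 3.2 gives a $B$-equilibrium, and Proposition 5.1 applies.

If $n\le2C_0(u+1)$, then every $s$ with $|s|\le Rn$ lies within distance $2RC_0(u+1)$ of the hyperplane $s_1=0$, and there is nothing to prove. So $C=2RC_0$ works. ∎

Combining this with (3) gives a smoothed guarantee around any supply vector.

**Corollary 5.1.** In the setting of Theorem 5.2, let the supplies be independent random variables with $|s|\le Rn$. Suppose none takes any single value with probability above $\rho$. Then a complete EFX allocation exists with probability at least $1-C'(u+1)\rho$, where $C'$ depends only on $d$, $Q$ and $R$.

We also obtain a worst-case bound on the number of unallocated goods.

**Corollary 5.2.** Consider $n$ additive players and at most $Rn$ goods of $d$ types, with all values in $[1,Q]$. There is a partial EFX allocation in which the number of unallocated goods is bounded by a function of $d$, $Q$ and $R$ alone.

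*Proof.* Let $C'$ be a positive integer for which Corollary 5.1 holds with any number of types up to $d$. Set $W_0=1$ and $W_{j+1}=2C'(dW_j+1)$. For some $j\le d$, no supply lies in $[W_j,W_{j+1})$.

Treat all goods of types with $s_g<W_j$ as extra goods, so that $u\le dW_j$. If there are no other types, leave everything unallocated. Otherwise, replace each remaining supply independently by a uniformly random integer in $(s_g-W_{j+1},s_g]$. By Corollary 5.1, the resulting market has a complete EFX allocation with probability at least $1/2$. At most $dW_{j+1}$ goods were removed. ∎

## 6 Imperfect copies and limitations

### 6.1 The goods need not be identical

Our results extend to markets in which goods of the same type differ slightly. Take $u=0$, and let $\operatorname{sh}(S)\in\mathbb N^d$ count the goods of each type in a set $S$. Say that a valuation $\hat v$ on sets of goods *refines* $v$ if $v$ has no ties on $X_B$ and
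$$v(\operatorname{sh}(S))<v(\operatorname{sh}(S'))\quad\Longrightarrow\quad\hat v(S)<\hat v(S')$$
whenever $|S|,|S'|\le B$.

For example, let $v$ be additive, with any two distinct bundles in $X_B$ differing in value by at least $\Delta>0$. Changing the value of each individual good by less than $\Delta/(2B)$ gives a refinement.

**Proposition 6.1.** Suppose $v_1,\dots,v_n$ admit an EFX allocation $(a_1,\dots,a_n)$ with every $a_i\in X_B$. If each $\hat v_i$ refines $v_i$, then $\hat v_1,\dots,\hat v_n$ admit an EFX allocation.

*Proof.* Order the players by nondecreasing $|a_i|$. In turn, let each player $i$ take her favorite set $A_i$ of remaining goods with $\operatorname{sh}(A_i)=a_i$.

Let $S$ be a proper subset of $A_j$. Then $v_i(\operatorname{sh}(S))\le v_i(a_i)$. If this is strict, then $\hat v_i(S)<\hat v_i(A_i)$. Otherwise $\operatorname{sh}(S)=a_i$, so $|a_i|<|a_j|$. Then $i$ chose before $j$, when $S$ was still available, and so $\hat v_i(S)\le\hat v_i(A_i)$. ∎

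The allocations in Theorems 5.1 and 5.2 satisfy the hypothesis, for the value of $B$ used in their proofs. Those theorems therefore cover open sets of additive instances in which no two goods are alike.

### 6.2 The exceptional supplies

The following padding argument shows that removing the exceptional set entirely would prove the conjecture.

**Proposition 6.2.** If the EFX conjecture is false, then there is a $d$ such that, for every sufficiently large $n$, some $n$ additive players and some $s\in\{0,\dots,n\}^d$ admit no EFX allocation.

*Proof.* Take a counterexample with $n_0$ players. It has more than $n_0$ goods. Violations of EFX are strict inequalities, so we may perturb it to make all values positive.

Treat each good as its own type. Add $n-n_0$ copies of player 1 and $n-n_0$ copies of a new good. Player 1 and her copies value the new good above all the old goods combined. Everyone else values it at zero.

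Suppose there is an EFX allocation. Either player 1 or one of her copies has no new good, so each new good is held alone. The other $n_0$ bundles partition the old goods, and one of them has at least two goods. Hence every player has positive value for her own bundle. So all the new goods go to players with the valuation of player 1. The remaining players then have an EFX allocation of the original instance, a contradiction. ∎

## 7 Conclusion and future work

We showed that complete EFX allocations exist for almost all supplies in large markets with finitely many types of goods, for every profile of additive valuations. The key fact is that at any prices, the bundles compatible with EFX satisfy no hidden congruence.

The natural next step is to understand supplies near the exceptional hyperplanes. Is EFX guaranteed in a large market as soon as every type of good is plentiful? Proposition 6.2 does not apply to this question, because its construction uses goods with a single copy.

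It would also be useful to know how fast $d$ can grow with $n$, and whether the bound on the number of goods per player can be dropped.

Finally, Theorem 4.1 fails for general monotone valuations, but our example rules out only one choice of thresholds. We do not know whether Theorem 5.1 holds for submodular valuations, or for chores, where EFX can fail in the worst case.
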